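\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bo}{\partial M}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}

\title[Sources on a curve]{The Doppler transform and travel time tomography with sources on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the geodesics of a simple Riemannian manifold of dimension $n\ge3$ that start from a boundary curve, or from a boundary submanifold of dimension at most three. If the sources are in strictly convex position as seen from one interior point, then their travel times to the whole boundary do not determine the metric in its conformal class, even among arbitrarily small smooth perturbations. The perturbation can be chosen so that the X-ray and Doppler transforms along these geodesics, with any prescribed non-vanishing weight and attenuation, have infinite dimensional kernels. In particular, there are non-constant smooth sound speeds in the ball of $\R^3$ whose travel times from the equator are Euclidean, although the linearized problem has a unique solution.
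\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^n$, $n\ge3$, be a set of sources. The divergent beam transform of a compactly supported function, and the Doppler transform of a compactly supported covector field, assign to $(s,\theta)\in\Sigma\times S^{n-1}$ the integrals
\[
\int_0^\infty f(s+t\theta)\,\d t,\qquad \int_0^\infty f_j(s+t\theta)\theta^j\,\d t .
\]
When $\Sigma$ is a curve, the data depend on $n$ variables, as $f$ does. Stable inversion then needs a completeness condition. For functions in $\R^3$ this is the Kirillov--Tuy condition, which asks that the planes meeting $\supp f$ meet $\Sigma$, see \cite{Tuy,Finch,GU}. For covector fields, see \cite{Denisjuk,Ramaseshan}. Uniqueness needs much less. A function is determined by any infinite set of sources at a positive distance from the convex hull of its support \cite{HSSW}, and there are support theorems for analytic weights \cite{BQ}. Thus a circle of sources determines $f$, although it misses an open set of planes.

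In a variable medium the rays are curved. Holman and Stefanov \cite{HS} studied the weighted Doppler transform over general simple families of curves, following the work \cite{FSU} on functions. They proved injectivity for analytic coefficients, and finite dimensionality of the kernel and generic injectivity for smooth ones. Their ellipticity assumption includes completeness: every covector must be conormal to a curve of the family.

The nonlinear problem behind the transform of functions is travel time tomography. A simple metric is determined in its conformal class by the distances between all pairs of boundary points \cite{Mu,MR,BG}. The local theorem of \cite{SUV} uses an open set of sources. For $n\ge3$ these data are overdetermined. The formally determined problem, with sources on a curve, was studied by Klibanov \cite{K1}, who proved stability for a semi-discrete model, see also \cite{K2}. As far as we know, uniqueness for the continuous problem with an incomplete source curve was open.

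The question is therefore whether, in a smooth medium, completeness is a condition for stability only or also for uniqueness. We show that without it uniqueness can fail, for the linear transforms and for the nonlinear problem. This happens for a circle in the Euclidean ball, and for all short boundary arcs on every simple manifold of dimension $n\ge3$. The nonlinear problem loses uniqueness at \emph{every} metric that satisfies our convexity condition, including the Euclidean one, where its linearization is injective.

The closest counterexamples known to us are of two kinds. Boman \cite{Boman} constructed a smooth positive weight for which the Radon transform in the plane has a kernel, see also \cite{GN}. There the weight is a free function of the point and the direction. Here the weight is prescribed and may be $1$, and only a function of the point is changed. Bialy \cite{Bialy} constructed Riemannian metrics that are invisible in finitely many directions. We preserve travel times only, but for a continuum of sources and within a conformal class.

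The mechanism is as follows. Consider the eikonal equations $\frac12|\d\varphi|^2=\frac12+q(x)$, one for each source $s$. Add $a(x)\cos(\lambda\zeta\cdot x)$ to $q$, where $\lambda\gg1$ and the covector $\zeta$ is conormal to no ray. To first order in $a$, this is absorbed by a compactly supported change of $\varphi$. To second order it leaves the mean
\begin{equation}\label{mean}
\frac{a^2|\zeta|^2}{4\langle\zeta,\nabla\varphi(x,s)\rangle^2},
\end{equation}
as in Kapitza's averaging \cite[\S30]{LL}. If $\zeta$ is almost tangent to the cone of rays through $x$, then \eqref{mean} is sharply peaked at one source. A superposition of such waves can thus cancel an arbitrary error depending on both $x$ and $s$. We iterate this by convex integration, a method going back to Nash \cite{Nash}, see also \cite{DS}. The repeated correction at a fixed frequency is modeled on K\"all\'en \cite{Kallen}, and the separation of waves by fast switching on Cheskidov and Luo \cite{CL}. The iteration converges in $C^\infty$ because the oscillatory errors can be removed to any order.

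\section{Main results}\label{sec2}

Let $(M,g)$ be a simple Riemannian manifold of dimension $n\ge3$, with distance function $d_g$. Throughout, $\Sigma$ is a compact manifold without boundary, of dimension
\[
d\in\{1,2,3\}.
\]
We fix a Riemannian metric on $\Sigma$, with distance $|s-s'|$ and measure $\d s$. All coefficients are smooth and real.

\begin{definition}\label{def1}
An embedding $v:\Sigma\to S_xM$ is \emph{exposed} if for every $s'\in\Sigma$ there is $\zeta\in T_x^*M$ with
\begin{equation}\label{exposed}
\langle\zeta,v(s')\rangle=0,\qquad \langle\zeta,v(s)\rangle\ge|s-s'|^2\quad\text{for all }s\in\Sigma .
\end{equation}
A submanifold $\Sigma\subset\bo$ is \emph{exposed at} an interior point $x_0$ if the embedding $s\mapsto\nabla_xd_g(s,x)|_{x=x_0}$ is exposed.
\end{definition}

For $n=3$ and $d=1$, this says that the rays from $\Sigma$ arrive at $x_0$ along a convex cone of positive curvature. The condition is imposed at one point only. Examples, including arcs, are given in section~\ref{sec4}.

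\begin{theorem}\label{thm1}
Let $\Sigma\subset\bo$ be exposed at $x_0$, and let $U$ be a neighborhood of $x_0$ in the interior of $M$. Every neighborhood of $0$ in $C^\infty(M)$ contains uncountably many $q\in C_0^\infty(U)$ such that $\tilde g=(1+2q)g$ is simple and
\[
d_{\tilde g}(s,x)=d_g(s,x)\qquad\text{for all }s\in\Sigma,\ x\in M\setminus U .
\]
In particular, $\tilde g$ and $g$ have the same travel times from $\Sigma$ to all of $\bo$.
\end{theorem}

Next, fix $w,\sigma\in C^\infty(TM\setminus\{0\})$, with $w$ nowhere zero. Let $\Gamma_{\tilde g}$ be the family of maximal unit speed geodesics $\gamma$ of $\tilde g$ with $\gamma(0)\in\Sigma$. The weighted X-ray and Doppler transforms over this family are
\[
I^0_{\tilde g}f(\gamma)=\int W_\gamma(t)f(\gamma(t))\,\d t,\qquad
I^1_{\tilde g}f(\gamma)=\int W_\gamma(t)f_j(\gamma(t))\dot\gamma^j(t)\,\d t,
\]
where
\[
W_\gamma(t)=w(\gamma(t),\dot\gamma(t))\,e^{-\int_0^t\sigma(\gamma,\dot\gamma)\,\d t'} .
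\]
The choice $w=1$, $\sigma=0$ gives the unweighted transforms.

\begin{theorem}\label{thm2}
Given $w$ and $\sigma$, the function $q$ in Theorem~\ref{thm1} can be chosen so that the kernel of $I^0_{\tilde g}$ on $C_0^\infty(U)$ is infinite dimensional, and the kernel of $I^1_{\tilde g}$ contains an infinite dimensional space of smooth covector fields supported in $U$, none of which is closed except $0$.
\end{theorem}

Both theorems follow from a local statement. It concerns the system
\begin{equation}\label{system}
\begin{split}
E_1&:=\tfrac12|\d\varphi|^2-\tfrac12-q=0,\\
E_2&:=\langle\d\varphi,\d\psi\rangle+A(x,q,\d\varphi)\,\psi-B(x,q,\d\varphi)\,f=0 .
\end{split}
\end{equation}
Here $q,f$ depend on $x$ only, and $\varphi,\psi$ depend on $(x,s)$. Differentials are taken in $x$. Norms, gradients and inner products refer to $g$.

\begin{theorem}\label{thm3}
Let $g$ be a Riemannian metric near $0\in\R^n$. Let $\varphi^0(x,s)$, $s\in\Sigma$, be smooth, with $|\d\varphi^0|=1$ and with $s\mapsto\nabla\varphi^0(0,s)$ exposed. Let $A$ and $B$ be smooth near $\{(0,0,\d\varphi^0(0,s));\ s\in\Sigma\}$, with $B$ nowhere zero. Then for every small neighborhood $U$ of $0$ and every $r$, the system \eqref{system} has a solution with $q\not\equiv0$, $f\not\equiv0$, and with
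\[
q,f\in C_0^\infty(U),\qquad \varphi-\varphi^0,\ \psi\in C_0^\infty(U\times\Sigma)
\]
arbitrarily small in $C^r$.
\end{theorem}

\begin{remark}
For $d=2,3$ the travel time data depend on more than $n$ variables, so uniqueness fails in overdetermined problems as well. The bound $d\le3$ is used only in \eqref{integrals} below. We do not know whether it can be removed, or whether \eqref{exposed} can be weakened to the mere failure of completeness. We also make no claim that the full take-off directions at the sources are preserved.
\end{remark}

\section{Proofs}

We write $F\asymp G$ if $F/G$ lies between two positive constants. We first show that \eqref{exposed} is stable, and that $\zeta$ can be chosen smoothly. For $v:\Sigma\to\R^n$, let $\Pi_v(s')$ be the orthogonal projection onto the covectors that annihilate $v(s')$ and the image of the differential of $v$ at $s'$.

\begin{lemma}\label{lm1}
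Let $v^0$ be exposed. There is a smooth family of covectors $\zeta^0(s')$ such that
\[
\langle\Pi_v(s')\zeta^0(s'),v(s)\rangle\asymp|s-s'|^2,
\]
uniformly for $v:\Sigma\to\R^n$ in a $C^2$ neighborhood of $v^0$. Moreover, there is a covector $\vartheta$ with $\langle\vartheta,v^0(s)\rangle>0$ for all $s$.
\end{lemma}

\begin{proof}
Since $v^0$ is an immersion into a sphere, the annihilated space has dimension $d+1$ for $v$ near $v^0$, and $\Pi_v(s')$ depends smoothly on the $1$-jet of $v$ at $s'$. Let $\zeta$ satisfy \eqref{exposed} for $v^0$ and $s'=s_0$. Then $\Pi_{v^0}(s_0)\zeta=\zeta$. For $(v,s')$ near $(v^0,s_0)$, the function $\langle\Pi_v(s')\zeta,v(\cdot)\rangle$ is $C^2$ close to $\langle\zeta,v^0(\cdot)\rangle$ and vanishes to second order at $s'$. It is uniformly convex in a fixed small coordinate ball around $s_0$, and has a positive lower bound outside it. Hence it is comparable to $|s-s'|^2$. Gluing finitely many such $\zeta$ by a partition of unity gives $\zeta^0$. Finally, take $\vartheta=\int\Pi_{v^0}(s')\zeta^0(s')\,\d s'$.
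\end{proof}

We now work in the setting of Theorem~\ref{thm3}, and write
\[
Z=(q,\ f,\ \varphi-\varphi^0,\ \psi).
\]
The errors $E_1(Z)$, $E_2(Z)$ are defined by \eqref{system}. They vanish outside the support of $Z$. Choose a small ball in $U$, and make a linear change of coordinates so that it contains $\{|x|\le2\}$ and $\vartheta$ is a positive multiple of $\d x^1$. If the ball is small enough, there is $\delta_0>0$ with the following property. Whenever $\|Z\|_{C^4}\le2\delta_0$ and $|x|\le2$, Lemma~\ref{lm1} applies to $v=\nabla\varphi(x,\cdot)$, and both $v^1$ and $|B|$ have fixed positive lower bounds.

Derivatives in $s$ are taken along a fixed finite family of vector fields $V$ spanning $T\Sigma$. The integer $m$ below will be chosen large, depending only on $n$.

\begin{definition}
A smooth, compactly supported $Z$ is a \emph{$(k,N)$-approximate solution} if
\[
|E_1(Z)|\le k^{-4N},\qquad |E_2(Z)|\le k^{-3N},
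\]
and every derivative of $Z$ of order $l_1$ in $x$ and $l_2$ in $s$, with $l_1+l_2\le12N$, is bounded by $k^{1+ml_1+20l_2}$.
\end{definition}

Set $r(N)=\lfloor N/(4m)\rfloor$. The main step is the following.

\begin{proposition}\label{pr1}
There are $m$ and $N_0\ge16m$ such that for every integer $N\ge N_0$ there is $k_0(N)$ with this property. Let $k\ge k_0(N)$, and let $Z$ be a $(k,N)$-approximate solution supported in $|x|\le R\le1$, with $\|Z\|_{C^4}\le\delta_0$. Then there is a $(k^{5/4},N+1)$-approximate solution $Z'$, supported in $|x|\le R+1/k$, such that
\begin{equation}\label{increments}
\|Z'-Z\|_{C^{r(N)}}\le k^{-1},\qquad |\varphi'-\varphi|\le k^{-2N-3},\qquad |\psi'-\psi|\le k^{-N-3}.
\end{equation}
\end{proposition}

Until the end of its proof, $Z$, $k$, $N$ are as in the proposition, and $k$ is large. Implicit constants may depend on $N$, on the fixed data and on the number of derivatives taken, but not on $k$ or $Z$. The letter $C$ in an exponent of $k$ denotes a number that depends only on $n$, and not on $m$ or $N$. Put $P=51n+80$, assume $m\ge16P+8$, and set
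\[
\nu=k^{21},\quad L=k^{25},\quad \eps=L^{-2},\quad \mu=k^{m+1},\quad \mu_1=k\mu,\quad \lambda=k^{4P}\mu_1 .
\]
Note that $\lambda\le k^{5m/4}$. We use three classes of functions.
\begin{itemize}
\item $F(x,s)\in\cO(\fa)$ if every derivative of order $l_1$ in $x$ and $l_2$ in $s$ is $O(\fa\mu^{l_1}\nu^{l_2})$.
\item $\cO'(\fa)$ is defined in the same way, with $(\lambda,L)$ in place of $(\mu,\nu)$.
\item $F(x,s,s',\theta)\in\cS(\fa)$, where $s'\in\Sigma$ and $\theta\in\R/\Z$, if every derivative is $O(\fa)$ times the following factors: $\mu$ for each $\partial_x$, $\nu$ for each diagonal field $V_s+V_{s'}$, $L$ for each $V_s$, and $k^P$ for each $\partial_\theta$. Here $\fa$ may depend on $(s,s')$.
\end{itemize}
The sizes $\fa$ multiply under products. A function in $\cO(\fa)$, evaluated at $(x,s)$ or at $(x,s')$, is in $\cS(\fa)$. Integration by parts gives $V\int F\,\d s'=\int(V_s+V_{s'}+\operatorname{div}V(s'))F\,\d s'$. Therefore, for $F$ independent of $\theta$,
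\begin{equation}\label{intclass}
F\in\cS(\fa)\quad\Longrightarrow\quad\int F\,\d s'\in\cO\Big(\sup_s\int\fa\,\d s'\Big).
\end{equation}
So an integral over $s'$ keeps the slow scale $\nu$, even if the integrand varies on the finer scale $L$. This is what will let us repeat a correction without raising the frequencies.

\begin{lemma}\label{lm2}
There is $\bar Z$, supported in $|x|\le R+1/\mu$, such that $\|\bar Z-Z\|_{C^{r(N)}}\le k^{-10N}$, all derivatives of $\bar Z$ of order at most four are in $\cO(1)$, and
\[
E_1(\bar Z)\in\cO(k^{1-4N}),\qquad E_2(\bar Z)\in\cO(k^{1-3N}).
\]
\end{lemma}

\begin{proof}
Embed $\Sigma$ in a Euclidean space, and extend $Z$ to a tubular neighborhood so that it is constant on the normal fibers. Convolve at the scale $1/\mu$ in $x$ and $1/\nu$ in $s$, and restrict back to $\Sigma$. We use a smooth kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,12N$. The first two components remain independent of $s$.

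In Taylor's formula each order gains $k^m/\mu=k^{20}/\nu=1/k$. With $r=r(N)$ this gives
\[
\|\bar Z-Z\|_{C^r}=O\big(k^{1+mr-(12N-r)}\big)=O(k^{-11N}).
\]
Putting up to four derivatives on $Z$ and the others on the kernel gives the bounds in $\cO(1)$. Hence $E_1(\bar Z),E_2(\bar Z)\in\cO(1)$, while their suprema are at most $2k^{-4N}$ and $2k^{-3N}$. In the rescaled local coordinates $(\mu x,\nu s)$, interpolate $C^l$ between $C^0$ and $C^{4Nl}$. This loses at most a factor $O(k)$.
\end{proof}

From now on $\varphi,\psi,q,f$ refer to $\bar Z$, the coefficients $A,B$ are evaluated at $\bar Z$, and $|x|\le3/2$. Set
\[
v=\nabla\varphi,\qquad T=v\cdot\partial_x,\qquad \zeta(x,s')=\Pi_{v(x,\cdot)}(s')\zeta^0(s').
\]
The derivatives of $v$ and $\zeta$ of order at most two are in $\cO(1)$.

Choose functions $\chi_j(x)=\chi(k^{51}(x-x_j))$, with $\chi\in C_0^\infty$ fixed and $x_j\in k^{-51}\Z^n$, so that $\sum\chi_j^2=1$. Only $O(k^{51n})$ of them are needed. They have bounded overlap and belong to $\cO(1)$. On $\supp\chi_j$ we freeze $\zeta$ and tilt it slightly:
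\[
\zeta_j(s')=\zeta(x_j,s')+\eps\,\d x^1,\qquad h_j(x,s,s')=\langle\zeta_j(s'),v(x,s)\rangle .
\]
Then $|\zeta_j|\asymp1$. Let $\rho=\eps+|s-s'|^2$. Since $d\le3$, scaling $|s-s'|$ by $\eps^{1/2}$ gives
\begin{equation}\label{integrals}
\int\eps^{2-d/2}\rho^{-2}\,\d s'\asymp1,\qquad \int\eps^{2-d/2}\rho^{-7/4}\,\d s'=O(\eps^{1/4}).
\end{equation}
The next lemma says that the terms \eqref{mean} form an approximate identity.

\begin{lemma}\label{lm3}
On $\supp\chi_j$ we have $h_j\asymp\rho$ and $1/h_j\in\cS(1/\rho)$. Let
\[
K(x,s,s')=\eps^{2-d/2}\sum_j\chi_j(x)^2\,\frac{|\zeta_j(s')|^2}{h_j^2},\qquad \kappa(x,s)=\int K\,\d s' .
\]
Then $\kappa\asymp1$, $\kappa\in\cO(1)$, and for every $F\in\cO(\fa)$,
\begin{equation}\label{approxid}
\int K(x,s,s')\,\frac{F(x,s')}{\kappa(x,s')}\,\d s'-F(x,s)\in\cO(\fa k^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $h=\langle\zeta(x,s'),v(x,s)\rangle$. By Lemma~\ref{lm1}, $h\asymp|s-s'|^2$. A derivative of $h$ of order $l_1$ in $x$ and $l$ in $(s,s')$ is $O(\mu^{l_1}\nu^{\max(l-2,0)})$. The operators $\partial_x$ and $V_s+V_{s'}$ preserve the order of vanishing on the diagonal, and $V_s$ lowers it by at most one.

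Consider a derivative of $h$ with no, one, or at least two fields $V_s$. By Taylor's formula, it is bounded by its allowed factors times $O(|s-s'|^2)$, $O(|s-s'|/L)$, or $O(L^{-2})$, respectively. All three are $O(\rho)$, so $h\in\cS(\rho)$. Now
\[
h_j=h+\eps v^1+\langle\zeta(x_j,s')-\zeta(x,s'),v\rangle .
\]
On $\supp\chi_j$ the last term is in $\cS(k^{-51})=\cS(\eps/k)$. Thus $h_j\asymp\rho$ and $h_j\in\cS(\rho)$, which gives $1/h_j\in\cS(1/\rho)$.

It follows that $K\asymp\eps^{2-d/2}\rho^{-2}$ and $K\in\cS(\eps^{2-d/2}\rho^{-2})$. The claims about $\kappa$ follow from \eqref{intclass} and \eqref{integrals}. With $\tilde F=F/\kappa\in\cO(\fa)$, the expression in \eqref{approxid} equals $\int K\,(\tilde F(x,s')-\tilde F(x,s))\,\d s'$. The difference in parentheses is in $\cS(\fa\nu^{1/2}\rho^{1/4})$. Indeed, it vanishes on the diagonal, $\min(1,\nu|s-s'|)\le\nu^{1/2}\rho^{1/4}$, and $\nu/L\le\nu^{1/2}\rho^{1/4}$. So \eqref{intclass} and \eqref{integrals} put the integral in $\cO(\fa\nu^{1/2}\eps^{1/4})=\cO(\fa k^{-2})$.
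\end{proof}

Next we solve transport equations with oscillating sources. Let $\Theta_j=\lambda\,\zeta_j(s')\cdot x$, and let $\mathcal P$ denote either $T$ or $T+A$. In the equations below, $s'$ is a parameter, and $\theta$ is replaced by $\mu_1x^1+\text{const}$ before $\mathcal P$ is applied.

\begin{lemma}\label{lm4}
Let $F\in\cS(\fa)$, where $\fa\le1$ is a constant.

{\rm(a)} Suppose that $F$ is supported over $\supp\chi_j$, and let $r\in\{1,2\}$. There is $W$, with $\supp W\subset\supp F$, such that
\[
W-\frac{F}{ir\lambda h_j}\in\cS\Big(\frac{\fa k^{-2P}}{\lambda\rho}\Big),\qquad
\mathcal P\big(We^{ir\Theta_j}\big)=Fe^{ir\Theta_j}+O(k^{-10N}).
\]

{\rm(b)} Suppose that $F$ has mean zero in $\theta$. There is $W\in\cS(\fa/\mu_1)$, whose support in $x$ is contained in that of $F$, such that $\mathcal PW=F+O(k^{-10N})$.
\end{lemma}

\begin{proof}
In both cases $\mathcal P$ acts on amplitudes as $\mathcal I^{-1}+\mathcal D$. In (a), $\mathcal I$ is division by $ir\lambda h_j$, and $\mathcal D=\mathcal P+\mu_1v^1\partial_\theta$, with $\mathcal P$ now acting at fixed $\theta$. In (b), $\mathcal I=(\mu_1v^1)^{-1}\partial_\theta^{-1}$ on functions of mean zero, and $\mathcal D=\mathcal P$, which preserves the mean zero condition.

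In (a), the operator $\mathcal D\mathcal I$ improves the size in $\cS$ by the factor $\mu_1k^P/(\lambda\eps)\le k^{-2P}$. In (b), it improves it by $\mu/\mu_1=1/k$. Take $W=\mathcal I\sum_{l=0}^{10N}(-\mathcal D\mathcal I)^lF$. Then $(\mathcal I^{-1}+\mathcal D)W=F-(-\mathcal D\mathcal I)^{10N+1}F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr1}]
Add a small increment $(a,b,y,u)$ to $\bar Z$. The new errors are
\begin{equation}\label{expansion}
\begin{split}
&E_1(\bar Z)+(Ty-a)+Q_1,\\
&E_2(\bar Z)+\big((T+A)u-Bb\big)+\ell(a,\d y)+Q_2+O(|a|^2+|\d y|^2).
\end{split}
\end{equation}
Here, with $A'(a,\xi)=a\,\partial_qA+\xi\cdot\partial_\xi A$ and $B'$ defined likewise,
\begin{gather*}
Q_1=\tfrac12|\d y|^2,\qquad Q_2=\langle\d y,\d u\rangle+uA'(a,\d y)-bB'(a,\d y),\\
\ell(a,\d y)=\langle\d y,\d\psi\rangle+\psi A'(a,\d y)-fB'(a,\d y).
\end{gather*}
We will cancel the old errors by the means of $Q_1$ and $Q_2$.

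\smallskip\noindent\emph{Step 1: the amplitudes.}
Let $J=\lfloor k^P\rfloor$. Fix $p_0\in C_0^\infty(0,1)$ with $\int p_0^2=1$, and let $p(\theta)=\sqrt J\,p_0(J\theta)$, extended with period one. Then $p\in\cS(k^{P/2})$, and $p^2$ has mean one. Choose cutoffs $\eta_1(x),\dots,\eta_{2N}(x)\in\cO(1)$ supported in $|x|\le R+1/k$, with $\eta_1=1$ on the support of $\bar Z$ and $\eta_{i+1}=1$ on $\supp\eta_i$.

Start from $e_1^0=E_1(\bar Z)$ and $e_2^0=E_2(\bar Z)$. For $i=1,\dots,2N$ we construct a family of waves, and residual errors supported over $\supp\eta_i$, with
\begin{equation}\label{residual}
e_1^i\in\cO(k^{1-4N-i}),\qquad e_2^i\in\cO(k^{1-3N-i}).
\end{equation}
For $i=0$ these bounds are Lemma~\ref{lm2}. Given $i\ge1$, write $e_1=e_1^{i-1}$, $e_2=e_2^{i-1}$, and
\[
\Lambda_1=k^{3-4N-i},\qquad\Lambda_2=k^{3-3N-i},\qquad G=\big((\Lambda_1-e_1)/\kappa\big)^{1/2}.
\]
We have $e_1\in\cO(\Lambda_1/k)$ and $e_2\in\cO(\Lambda_2/k)$. Hence $G$ is real and smooth, and $G^{\pm1}\in\cO(\Lambda_1^{\pm1/2})$. Define functions of $(x,s')$ by
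\[
\alpha_j=2\eps^{1-d/4}\chi_j\eta_iG,\qquad \beta_j=-\eps^{1-d/4}\chi_j\frac{e_2}{B\kappa G},
\]
where every factor is evaluated at $(x,s')$.

Apply Lemma~\ref{lm4}(a) with $r=1$ twice: to $T$ and $F=\alpha_jp$, and to $T+A$ and $F=B(x,s)\beta_jp$. Call the results $Y_j$ and $U_j$. For each $j$ and $s'$, consider the wave
\begin{equation}\label{wave}
(a,b,y,u)=\re\big((\alpha_jp,\ \beta_jp,\ Y_j,\ U_j)\,e^{i\Theta_j}\big).
\end{equation}
Its components $a,b$ do not depend on $s$. The complex amplitudes of $\d y$ and $\d u$ are, respectively,
\[
\frac{\alpha_jp}{h_j}\,\zeta_j+\cS\Big(\frac{\eps^{1-d/4}\Lambda_1^{1/2}}{k^{3P/2}\rho}\Big),\qquad
\frac{B\beta_jp}{h_j}\,\zeta_j+\cS\Big(\frac{\eps^{1-d/4}\Lambda_2\Lambda_1^{-1/2}}{k^{3P/2}\rho}\Big),
\]
and $U_j$ itself belongs to the second remainder class.

On the wave \eqref{wave}, each of $Q_1,Q_2$ has the form $F_0+\re(F_2e^{2i\Theta_j})$. Take the mean of $F_0$ in $\theta$ and sum over $j$. Call the results $R_1^i$ and $R_2^i$; they are functions of $(x,s,s')$. Since $p^2$ has mean one and $\eta_ie_2=e_2$,
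\begin{align*}
R_1^i&=K\,\frac{\eta_i^2(\Lambda_1-e_1)}{\kappa}(x,s')+\cS\big(\Lambda_1\eps^{2-d/2}k^{-P}\rho^{-2}\big),\\
R_2^i&=-B(x,s)\,K\,\frac{e_2}{B\kappa}(x,s')+\cS\big(\Lambda_2\eps^{2-d/2}(k^{-P}\rho^{-2}+\rho^{-1})\big).
\end{align*}
The term with $\rho^{-1}$ comes from $bB'(a,\d y)$. Define
\begin{equation}\label{recursion}
e_1^i=e_1-\Lambda_1\eta_i^2+\int R_1^i\,\d s',\qquad e_2^i=e_2+\int R_2^i\,\d s' .
\end{equation}
Apply \eqref{approxid} to the leading terms, and \eqref{intclass}, \eqref{integrals} to the remainders, using $\rho^{-1}=O(\rho^{-7/4})$. Since $\eta_i^2e_1=e_1$, we get $e_1^i\in\cO(\Lambda_1k^{-2})$ and $e_2^i\in\cO(\Lambda_2k^{-2})$. This is \eqref{residual}.

Let $a^*(x)$ be the sum of the terms $\Lambda_1\eta_i^2$ over $i=1,\dots,2N$. It does not depend on $s$, so it is an admissible increment of $q$. Summing \eqref{recursion} gives
\begin{equation}\label{telescope}
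\begin{split}
E_1(\bar Z)-a^*+\sum_i\int R_1^i\,\d s'&=e_1^{2N}=O(k^{1-6N}),\\
E_2(\bar Z)+\sum_i\int R_2^i\,\d s'&=e_2^{2N}=O(k^{1-5N}).
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 2: superposition.}
Take a partition of unity on $\Sigma$ subordinate to charts, and in each chart the Riemann sum on the lattice $k^{-26}\Z^d$. This gives $O(k^{78})$ nodes $s_l$ and weights $0\le\omega_l\le1$. By Poisson summation, the quadrature error for a function $F$ is $O(k^{-26r}\|F\|_{C^r})$ for every $r>d$. A derivative in $s'$ costs at most $O(L)=O(k^{25})$ in the classes $\cS$. Therefore
\begin{equation}\label{quadrature}
\sum_l\omega_lR_1^i(x,s,s_l)=\int R_1^i\,\d s'+O(k^{-10N}),
\end{equation}
and the same holds for $R_2^i$.

There are $O(k^{51n+78})$ triples $(i,j,l)$, which is fewer than $J$. Label them by distinct integers $\iota\in\{0,\dots,J-1\}$. For each triple take the wave \eqref{wave} with $s'=s_l$ and $\theta=\mu_1x^1-\iota/J$, and multiply it by $\sqrt{\omega_l}$. From now on $(a,b,y,u)$ denotes the sum of these waves.

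By the support statement in Lemma~\ref{lm4}(a), different waves have disjoint supports. Hence there are no cross terms in $Q_1$ or $Q_2$, and
\begin{equation}\label{linear}
Ty-a=O(k^{-10N}),\qquad (T+A)u-Bb=O(k^{-10N}).
\end{equation}
After the substitution for $\theta$, a derivative in $x$ costs at most $O(\lambda)$, and one in $s$ at most $O(L)$. Thus
\begin{equation}\label{size1}
a,\ \d y,\ \mu y\in\cO'(k^{C-2N}),\qquad b,\ \d u,\ \mu u\in\cO'(k^{C-N}).
\end{equation}

\smallskip\noindent\emph{Step 3: removal of the oscillating terms.}
By \eqref{quadrature},
\[
Q_1=\sum_i\int R_1^i\,\d s'+H_1+O(k^{-10N}),
\]
where $H_1$ is a sum of at most $2J$ terms of two types. The first is $\re(Fe^{2i\Theta_j})$, with $F$ supported over $\supp\chi_j$. The second is a function $F$ with mean zero in $\theta$. In both cases $F\in\cS(k^{C-4N})$. In the same way,
\[
Q_2+\ell(a,\d y)=\sum_i\int R_2^i\,\d s'+H_2+O(k^{-10N}).
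\]
Here $H_2$ also contains the terms $\re(Fe^{i\Theta_j})$ coming from $\ell$, and all its amplitudes are in $\cS(k^{C-2N})$. Apply Lemma~\ref{lm4} to each term and take real parts. We get $y^*,u^*$, supported over $\supp\eta_{2N}$, with
\begin{equation}\label{correctors}
Ty^*=-H_1+O(k^{C-10N}),\qquad (T+A)u^*=-H_2+O(k^{C-10N}),
\end{equation}
and
\begin{equation}\label{size2}
a^*,\ \d y^*,\ \mu y^*\in\cO'(k^{C-4N}),\qquad \d u^*,\ \mu u^*\in\cO'(k^{C-2N}).
\end{equation}

\smallskip\noindent\emph{Step 4: the new approximate solution.}
Put
\[
Z'=\bar Z+(a+a^*,\ b,\ y+y^*,\ u+u^*),
\]
and use \eqref{expansion} with this increment. By \eqref{size1} and \eqref{size2}, the part of $Q_1$ that involves $y^*$ is $O(k^{C-6N})$. The parts of $\ell$ and $Q_2$ that involve a starred quantity are $O(k^{C-4N})$, and so is the Taylor remainder. The other terms are accounted for by \eqref{telescope}, \eqref{linear} and \eqref{correctors}. Therefore
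\[
E_1(Z')=O(k^{C-6N}),\qquad E_2(Z')=O(k^{C-4N}).
\]

We now fix $m\ge\max(16P+8,\,C+3)$, then $N_0$ large, and then $k_0(N)$ large. Let $k'=k^{5/4}$. The errors are at most $k^{-5(N+1)}=(k')^{-4(N+1)}$ and $k^{-15(N+1)/4}=(k')^{-3(N+1)}$, respectively. Next, $Z'\in\cO'(1)$, $\lambda\le(k')^m$ and $L=(k')^{20}$. This gives the required bounds on derivatives of order at most $12(N+1)$, since the spare factor $k'$ absorbs the constants. So $Z'$ is a $(k',N+1)$-approximate solution, and it has the required support.

Finally,
\[
\|Z'-\bar Z\|_{C^{r(N)}}=O(k^{C-N}\lambda^{r(N)})=O(k^{C-11N/16}),
\]
while $y+y^*=O(k^{C-2N}/\mu)$ and $u+u^*=O(k^{C-N}/\mu)$. Together with Lemma~\ref{lm2} and the choice of $m$, this proves \eqref{increments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix $N\ge N_0$ with $r(N)\ge r$, and let $k$ be large. We start from a non-trivial approximate solution. Let $\eta\in C_0^\infty(\{|x|<1/2\})$ with $\eta(0)=1$, and let $S=\eta(x)\sin(kx^1)$. Here $v,T,A,B$ are evaluated at $Z=0$. The series in the proof of Lemma~\ref{lm4}, with $\mathcal I$ the division by $ikv^1$, gives real $y,u$ supported over $\supp\eta$ with
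\[
Ty=S+O(k^{-10N}),\qquad (T+A)u=BS+O(k^{-10N}).
\]
Their derivatives of order $l$ are $O(k^{l-1})$, and $|y(0,s)|\asymp|u(0,s)|\asymp1/k$. Set
\[
Z_1=\big(k^{-2N-1}S,\ k^{-N-1}S,\ k^{-2N-1}y,\ k^{-N-1}u\big).
\]
By \eqref{expansion}, $E_1(Z_1)=O(k^{-4N-2})$ and $E_2(Z_1)=O(k^{-3N-2})$. Thus $Z_1$ is a $(k,N)$-approximate solution, and its $C^{r(N)}$ norm tends to $0$ as $k\to\infty$.

Let $k_1=k$, $N_1=N$ and $k_{j+1}=k_j^{5/4}$. Put $N_{j+1}=N_j+1$ if $k_{j+1}\ge k_0(N_j+1)$, and $N_{j+1}=N_j$ otherwise. Then $k_j\ge k_0(N_j)$ for all $j$. Also $N_j\to\infty$, because $k_j\to\infty$. A $(k,N+1)$-approximate solution is also a $(k,N)$-approximate solution. So Proposition~\ref{pr1} produces $(k_j,N_j)$-approximate solutions $Z_j$ for all $j$. Its hypotheses on the support and on the $C^4$ norm persist, since $\sum1/k_j\le2/k$.

By \eqref{increments} and $r(N_j)\to\infty$, the sequence $Z_j$ converges in $C^\infty$. The limit $Z$ solves \eqref{system}, is supported in $|x|\le1$, and is as small as we wish in $C^r$. Again by \eqref{increments}, the last two components of $Z$ differ from those of $Z_1$ by at most $2k^{-2N-3}$ and $2k^{-N-3}$. At $x=0$, those of $Z_1$ have sizes comparable to $k^{-2N-2}$ and $k^{-N-2}$. Hence $\varphi\not\equiv\varphi^0$ and $\psi\not\equiv0$.

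If $q\equiv0$, then $\varphi-\varphi^0$ is annihilated by the vector field $\nabla\varphi+\nabla\varphi^0$. This field has a positive $x^1$ component, and $\varphi-\varphi^0$ has compact support, so $\varphi=\varphi^0$. Similarly, $f\equiv0$ would force $\psi\equiv0$. Thus $q\not\equiv0$ and $f\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Let $\varphi^0(x,s)=d_g(s,x)$, which is smooth for $x\ne s$. By Lemma~\ref{lm1}, there are coordinates on a neighborhood $U'\Subset U$ of $x_0$ such that $\Sigma$ is exposed at every point of $U'$ and $\partial_{x^1}$-components of $\nabla\varphi^0$ are positive there. Choose disjoint balls $U_j\subset U'$ shrinking to $x_0$. In $U_j$ apply Theorem~\ref{thm3} with
\[
A=-(1+2q)\,\sigma(x,\xi),\qquad B=(1+2q)\,w(x,\xi)\,(\xi^1)^{l_j},\qquad \xi=\frac{\nabla\varphi}{1+2q},
\]
where $l_j=0$ for even $j$ and $l_j=1$ for odd $j$. Given $r$ and $\delta>0$, we get solutions $(q_j,f_j,\varphi_j-\varphi^0,\psi_j)$ of norm at most $2^{-j}\delta$ in $C^{r+j}$.

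For any set $\mathcal J$ of indices, put
\[
q=\sum_{j\in\mathcal J}q_j,\qquad \varphi=\varphi^0+\sum_{j\in\mathcal J}(\varphi_j-\varphi^0),\qquad \tilde g=(1+2q)g .
\]
The sums converge in $C^\infty$, and different sets $\mathcal J$ give different $q$. For $r\ge2$ and small $\delta$ the metric $\tilde g$ is simple, since simplicity is an open condition in $C^2$. The supports are disjoint, so $|\d\varphi|_{\tilde g}=1$ for $x\ne s$.

The integral curves of $\nabla_{\tilde g}\varphi$ are therefore unit speed geodesics of $\tilde g$. Near $s$ we have $\tilde g=g$ and $\varphi=d_g(s,\cdot)$. Hence every $\tilde g$-geodesic $\gamma$ issued from $s$ is such an integral curve, and $\varphi(\gamma(t),s)=t$. By simplicity these geodesics minimize and cover $M$, so $\varphi=d_{\tilde g}(s,\cdot)$. Since $\varphi=\varphi^0$ outside $U$, Theorem~\ref{thm1} follows.

For Theorem~\ref{thm2}, let $\mathcal J$ consist of all indices. Along $\gamma\in\Gamma_{\tilde g}$ issued from $s$ we have $\dot\gamma=\nabla\varphi/(1+2q)$. The second equation in \eqref{system} then gives
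\[
\frac{\d}{\d t}\Big(e^{-\int_0^t\sigma(\gamma,\dot\gamma)\,\d t'}\,\psi_j(\gamma(t),s)\Big)=W_\gamma(t)\,f_j(\gamma(t))\,\big(\dot\gamma^1(t)\big)^{l_j}.
\]
Both sides vanish outside $U_j$. Integrating, we get $I^0_{\tilde g}f_j=0$ for even $j$, and $I^1_{\tilde g}(f_j\,\d x^1)=0$ for odd $j$. The $f_j$ are non-zero and have disjoint supports, so they are linearly independent. Finally, a compactly supported field $f\,\d x^1$ is closed only if $f=0$.
\end{proof}

\section{Application to circles, arcs and lines of sources}\label{sec4}

The conclusions of Theorems~\ref{thm1} and~\ref{thm2} pass from $\Sigma$ to its subsets. We list some source sets to which they apply.

\begin{corollary}\label{cor1}
In each of the following cases $S$ is contained in an exposed submanifold of $\bo$ of dimension at most three. Hence the travel times from $S$ to $\bo$ do not determine $g$ in its conformal class.

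{\rm(a)} $M$ is the Euclidean ball in $\R^n$, $n\ge3$, and $S=\bo\cap\Pi$, where $\Pi\ne\R^n$ is an affine subspace of dimension $2$, $3$ or $4$ that meets the interior of $M$.

{\rm(b)} $(M,g)$ is any simple manifold of dimension $n\ge3$, and $S$ is a sufficiently short arc, around any given point, of any given regular curve in $\bo$.

{\rm(c)} $M\subset\{x_3>0\}\subset\R^3$ is a simple domain for the metric $x_3^{-2}\d x^2$, that is, for a speed growing linearly with depth, and $S\subset\bo$ is a horizontal straight segment.
\end{corollary}

Case (a) includes all circles, in every dimension $n\ge3$, and the equator of the sphere for $n=3,4,5$. The linearization of the travel times at the Euclidean metric is the divergent beam transform. It is injective on $C_0^\infty$ of the open ball by \cite{HSSW}. So injectivity of the linearization does not give even local uniqueness in $C^\infty$ here, and by Theorem~\ref{thm2} it is itself destroyed by arbitrarily small smooth changes of the speed.

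\begin{proof}
(a) Take an interior point $x_0\notin\Pi$. Given $s'\in S$, choose an affine function $l$ on $\Pi$ that vanishes on the tangent plane to $S$ at $s'$ and satisfies $l(s)\asymp|s-s'|^2$ on $S$. Extend it to an affine function on $\R^n$ with $l(x_0)=0$. Since $v(s)=(x_0-s)/|x_0-s|$, we have $\langle-\d l,v(s)\rangle=l(s)/|x_0-s|$. A positive multiple of $-\d l$ satisfies \eqref{exposed}.

For (b) and (c) we use one observation. Let $v(s)$ be an arc of directions at $x_0$. Suppose that there are independent linear functionals $l_0,l_1,l_2$, with $l_0(v)>0$, such that the plane arc $(l_1(v),l_2(v))/l_0(v)$ is part of a closed convex curve of positive curvature. Extend the remaining coordinates of $v/l_0(v)$ smoothly along that curve, and normalize. This gives a closed curve of directions, and the tangent lines of the plane curve show that it is exposed. By simplicity, $s\mapsto\nabla_xd_g(s,x)|_{x=x_0}$ is a diffeomorphism from $\bo$ to $S_{x_0}M$. So this closed curve comes from a curve in $\bo$.

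(b) Let $z(s)$ be the curve, with the given point at $s=0$. By the strict convexity of $\bo$, the vectors $\dot z(0)$ and $\nabla_{\dot z}\dot z(0)$ are independent. Choose an inward unit vector $\xi$ outside their span, and let $x_0=\exp_{z(0)}(t\xi)$ and $y(s)=\exp_{x_0}^{-1}z(s)$. As $t\to0+$, the vectors $y(0)/t$, $y'(0)$, $y''(0)$ tend to $-\xi$, $\dot z(0)$, $\nabla_{\dot z}\dot z(0)$. For small $t$ they are independent, and hence so are $v(0),v'(0),v''(0)$, where $v=-y/|y|$. We can then choose $l_0,l_1,l_2$ so that the plane arc has non-zero curvature at $s=0$. A short piece of it extends as required.

(c) We may assume that $S$ consists of points $(s,0,h)$, and that $x_0=(0,y,z)$ is an interior point with $y\ne0$. The geodesics are arcs of circles orthogonal to $\{x_3=0\}$. The one from $(s,0,h)$ arrives at $x_0$ in the direction of
\[
(-2zs,\ 2zy,\ z^2-h^2-y^2-s^2).
\]
Dividing by the absolute value of the second component, we get a compact arc of a parabola. It extends as required.
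\end{proof}

Theorem~\ref{thm3} also applies to sources at infinity. Take $\varphi^0=\omega\cdot x$, where $\omega$ runs over a circle in $S^{n-1}$ that is not a great circle. This family is exposed, by the argument for (a). We obtain a smooth non-constant speed, equal to $1$ outside a small ball, through which the plane wave fronts from all these directions pass with no distortion and no delay.

\end{document}
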